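\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\title{A two-symbol Bruck--Ryser--Chowla condition\\ for symmetric pair coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franceti\'c, Herke and Horsley proved nonexistence theorems for symmetric coverings on $v$ points with $2$-regular excess by analysing a product of about $v$ Hilbert symbols. We show that two symbols suffice. Each cycle of the excess contains two equal paths whose Hasse invariants cancel, leaving a form in at most three variables. All their nonexistence theorems then follow from short evaluations of one formula.
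\end{abstract}

\section{Introduction}

A \emph{symmetric $(v,k,\lambda)$-covering} consists of $v$ points and $v$ blocks of size $k$ such that each pair of points lies in at least $\lambda$ blocks. Its \emph{excess} is the multigraph in which a pair lying in $\lambda+j$ blocks is joined by $j$ edges. The covering has \emph{type} $[n_1,\dots,n_t]$ if its excess is a spanning disjoint union of cycles of lengths $n_1,\dots,n_t\ge2$. Exponents in a type denote repetition. As in \cite{FHH}, we assume $k>\lambda+2$. Put
\[
a=k-\lambda,\qquad \alpha=a+2,\qquad \beta=a-2,\qquad d=\alpha\beta=a^2-4 .
\]
In such a covering every point lies in $(\lambda(v-1)+2)/(k-1)$ blocks. This number must be $k$, that is,
\begin{equation}\label{count}
\alpha+\lambda v=k^2 .
\end{equation}
Let $B_n$ be the matrix of the positive definite form
\[
\sum_{i\in\mathbb Z/n}(ax_i^2+2x_ix_{i+1})=\sum_{i\in\mathbb Z/n}\bigl(\beta x_i^2+(x_i+x_{i+1})^2\bigr),
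\]
and let $J$ be the all-ones matrix. With the points listed cycle by cycle, the incidence matrix $A$ satisfies $AA^T=X$, where
\[
X=B+\lambda J,\qquad B=B_{n_1}\oplus\dots\oplus B_{n_t}.
\]
So $X$ is rationally congruent to the identity. Hence its determinant $|X|$ is a square, and its Hasse invariant $s_p(X)$ is $1$ at every prime $p$.

\paragraph{Previous results.}
This method is due to Bruck, Ryser and Chowla \cite{BR,CR}. Bose and Connor \cite{BC} extended it to group divisible designs, which include the types $[2^t]$ and $[3^t]$. Simplified accounts of those two theorems are given in \cite{GOOP}. For arbitrary types, Bryant, Buchanan, Horsley, Maenhaut and Scharaschkin \cite{BBHMS} worked out the determinant condition.

Franceti\'c, Herke and Horsley \cite{FHH} then computed the Hasse invariant (their Lemmas 3.2 and 3.7). They deduced six nonexistence results: Theorems 5.1, 6.5, 7.1, 7.3, 8.2 and Lemma 8.4. Their computation uses a determinant formula from \cite{BBHMS} and a recursion for an auxiliary family of matrices. It gives a product of $n$ Hilbert symbols for each $n$-cycle, and this product is analysed separately for primes dividing $a$ and for primes dividing $a+2$. I know of no later simplification.

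\paragraph{What is new.}
We evaluate the invariant in closed form. Define
\[
g_0=0,\quad g_1=1,\quad g_{m+1}=ag_m-g_{m-1};\qquad\quad
h_{2m}=2g_m,\quad h_{2m+1}=g_{m+1}-g_m .
\]
Thus $h_2=2$, $h_3=a-1$, $h_4=2a$, $h_5=a^2-a-1$, and $h_n>0$ for all $n\ge2$.

\begin{theorem}\label{main}
Let $a\ge3$, $\lambda\ge1$ and $n_1,\dots,n_t\ge2$ be integers. Put $v=\sum n_i$ and $H=\prod h_{n_i}$, and let $e$ be the number of even $n_i$. If $|X|$ is a square, then for every prime $p$ and for $p=\infty$,
\begin{equation}\label{formula}
s_p(X)=\bigl(\alpha,\ (-1)^{\fl{v/2}}\lambda^v\bigr)_p\ \bigl(d,\ (-1)^{\fl{e/2}}\lambda^eH\bigr)_p .
\end{equation}
In particular, if a symmetric $(v,a+\lambda,\lambda)$-covering of type $[n_1,\dots,n_t]$ exists, then the right side is $1$ for every $p$.
\end{theorem}

The proof, in Section~\ref{proof}, needs only completing squares and the standard facts in Section~\ref{facts}. Section~\ref{apps} derives all six results of \cite{FHH} at full strength. Nothing from \cite{FHH} or \cite{BBHMS} is assumed. Since the invariant is the same, \eqref{formula} excludes exactly the cases that the test of \cite{FHH} excludes; we do not repeat their computer searches.

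\section{Standard facts}\label{facts}

See \cite[Chapters III and IV]{Serre}. We write $x\doteq y$ if $x/y$ is a nonzero rational square, and $\cong$ for rational congruence. We usually drop the subscript $p$.

The Hilbert symbol $(x,y)\in\{\pm1\}$ of nonzero rationals is symmetric and multiplicative in each argument, and
\begin{equation}\label{rule}
(x,y)=1\quad\text{whenever $x+y$ is a square, possibly }0.
\end{equation}
Hence $(x,x)=(x,-1)$, $(2,-1)=1$ and $(\alpha,d)=(\alpha,-\alpha)(\alpha,-\beta)=1$.

The Hasse invariant of a form $M\cong\form{x_1,\dots,x_r}$ is $s(M)=\prod_{i<j}(x_i,x_j)$. It does not depend on the diagonalisation, and
\begin{equation}\label{sum}
s(M\oplus N)=s(M)\,s(N)\,(|M|,|N|).
\end{equation}
The normalisation in \cite{FHH} is $C_p(M)=(-1,-|M|)_p\,s_p(M)$. In particular $C_p(X)=s_p(X)$ when $p$ is odd and $|X|$ is a square.

Section~\ref{apps} also uses the explicit values of the symbol. Let $\nu$ be the $p$-adic valuation and write $x=p^{\nu(x)}\bar x$. Then
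\begin{align}
(x,y)_p&=\left(\frac{(-1)^{\nu(x)\nu(y)}\,\bar x^{\nu(y)}\,\bar y^{\nu(x)}}{p}\right)\qquad(p\text{ odd}),\label{odd}\\
(x,y)_2&=(-1)^{(\bar x-1)(\bar y-1)/4+\nu(x)(\bar y^2-1)/8+\nu(y)(\bar x^2-1)/8}.\label{two}
\end{align}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{lemma}\label{cycle}
Let $n\ge2$ and $m=\fl{n/2}$. Then $|B_n|\doteq d$ if $n$ is even, $|B_n|\doteq\alpha$ if $n$ is odd, and
\[
s(B_n)=(\alpha,-1)^m\,(d,h_n).
\]
\end{lemma}

\begin{proof}
Write $a=2\cosh\theta$ with $\theta>0$, so that $g_j=\sinh j\theta/\sinh\theta$. Put $g=g_m$, $h=h_n$ and
\[
c=\cosh m\theta=\tfrac a2g-g_{m-1}=g_{m+1}-\tfrac a2g,\qquad w=\frac{2c}{g}=a-\frac{2g_{m-1}}{g}.
\]
These are positive rationals, and $c^2-1=dg^2/4$.

\emph{Removing two equal paths.} The variables $x_1,\dots,x_{m-1}$ and $x_{-1},\dots,x_{-(m-1)}$ carry two orthogonal copies of one tridiagonal matrix $T$, with $a$ on the diagonal and $1$ beside it. Expansion along a row gives $|T|=g$. Completing squares in these variables gives $B_n\cong T\oplus T\oplus R$, where $R$ is a form in $x_0$ and $x_{\pm m}$. Since $s(T)^2=1$, we get from \eqref{sum}
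\[
|B_n|\doteq|R|,\qquad s(B_n)=(g,-1)\,s(R).
\]
To find $R$, put $\epsilon=(-1)^{m-1}$. By Cramer's rule, the corner entries of $T^{-1}$ are $g_{m-1}/g$ on the diagonal and $-\epsilon/g$ off it. So each path of $m$ edges, with end variables $x$ and $y$, leaves behind
\[
\bigl(2\epsilon xy-g_{m-1}(x^2+y^2)\bigr)/g .
\]
This also holds for $m=1$, when $T$ is empty.

\emph{Even $n$.} With $x_0=x$ and $x_m=y$ we get
\[
R=w(x^2+y^2)+4\epsilon xy/g\ \cong\ \form{w,\ d/w},
\]
because $w^2-4/g^2=d$. So $|R|\doteq d$ and $s(R)=(w,-d)$. As $h=2g$ and $w\doteq ch$,
\begin{equation}\label{both}
s(B_n)=(h,-1)(ch,-d)=(h,d)(c,-d).
\end{equation}

\emph{Odd $n$.} Now $x_m$ and $x_{-m}$ are adjacent. With $x_0=x$ and $x_{\pm m}=y\pm z$ we get
\[
R=w(x^2+y^2)+4\epsilon xy/g+\alpha y^2+uz^2\ \cong\ \form{w,\ \alpha u/w,\ u},
\]
where $u=w+\beta=2h/g$; here we used $d/w+\alpha=\alpha u/w$. So $|R|\doteq\alpha$ and $s(R)=(w,u)(wu,-\alpha)$. Since $wu+\beta u=u^2$, we have $(wu,\beta u)=1$, that is, $(w,u)=(u,-1)(wu,\beta)$. Therefore $s(B_n)=(gu,-1)(wu,-d)$. As $gu=2h$ and $wu\doteq ch$, this is \eqref{both} again.

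\emph{The factor $(c,-d)$.} By \eqref{rule},
\[
(c,-d)=(c,1-c^2)=(c,1+c)=(-1,1+c)=(-1,2+2c).
\]
Now $2+2c$ is the square of $2\cosh(m\theta/2)$. This is an integer (Chebyshev) polynomial in $2\cosh(\theta/2)=\sqrt\alpha$, even or odd according to the parity of $m$. So $2+2c\doteq\alpha^m$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $o=t-e$ be the number of odd $n_i$. By Lemma~\ref{cycle}, $|B|\doteq\alpha^od^e\doteq\alpha^vd^e$. Using also \eqref{sum}, $(\alpha,d)=1$ and $\binom r2\equiv\fl{r/2}\pmod2$, we get
\[
s(B)=(\alpha,-1)^{(v-o)/2}(d,H)\,(\alpha,\alpha)^{\binom o2}(d,d)^{\binom e2}
=(\alpha,-1)^{\fl{v/2}}\bigl(d,(-1)^{\fl{e/2}}H\bigr).
\]
To pass from $B$ to $X$ we border the matrix, as in \cite{FHH}. Let $\one$ be the all-ones vector. Pivoting on either diagonal block gives
\[
X\oplus\form{-\lambda}\ \cong\ \begin{pmatrix}B&\lambda\one\\ \lambda\one^T&-\lambda\end{pmatrix}\ \cong\ B\oplus\form{b}
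\]
for some $b$. Since $|X|$ is a square, $b\doteq-\lambda|B|$. Then \eqref{sum} gives
\[
s(X)=s(B)\,(|B|,-\lambda|B|)=s(B)\,(\alpha^vd^e,\lambda),
\]
which is \eqref{formula}.
\end{proof}

\begin{example}
For $(v,k,\lambda)=(11,4,1)$ we have $\alpha=d=5$ and $(5,-1)=1$, so $s_p(X)=(5,H)_p$. This gives the table of \cite[Example 4.1]{FHH} by hand:
\[
\begin{array}{c|ccccccc}
\text{type}&[11]&[2,2,7]&[2,3,6]&[2,4,5]&[3,3,5]&[3,4,4]&[2^4,3]\\ \hline
H&89&52&64&60&20&72&32\\
\text{obstructing }p&\text{none}&5,13&\text{none}&3,5&\text{none}&2,5&2,5
\end{array}
\]
\end{example}

\section{The theorems of Franceti\'c, Herke and Horsley}\label{apps}

In this section $v,k,\lambda$ are positive integers satisfying $k>\lambda+2$ and \eqref{count}, and ``covering'' means symmetric $(v,k,\lambda)$-covering. To exclude a type it suffices to find a prime at which the right side of \eqref{formula} is $-1$.

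\subsection{Primes dividing $a$}

\begin{corollary}[{\cite[Theorem 5.1]{FHH}}]
Let $p\equiv3\pmod4$ be a prime with $p\nmid\lambda$ and $\nu(a)$ odd. There is no covering of type $[n_1,\dots,n_t]$ if an odd number of the $n_i$ are divisible by $4$ and none is divisible by $2p$.
\end{corollary}

\begin{proof}
Here $p\nmid\alpha\lambda$, and $d\equiv-4$ is a nonresidue modulo $p$. So the right side of \eqref{formula} is $(-1)^{\nu(H)}$. As noted in \cite{FHH}, the recurrence gives by induction
\[
g_{2j+1}\equiv(-1)^j,\qquad g_{2j}\equiv(-1)^{j-1}ja\pmod{a^2}.
\]
Thus $\nu(h_n)=0$ if $4\nmid n$, and $\nu(h_{4j})=\nu(a)$ if $p\nmid j$. Hence $\nu(H)$ is odd.
\end{proof}

\subsection{Primes dividing $a+2$}

\begin{corollary}[{\cite[Theorems 7.1 and 7.3]{FHH}}]\label{uniform}
Consider the type $[n^t]$ with $v=nt$ odd, and put $\tau=(-1)^{(t-1)/2}$. Let $p$ be an odd prime dividing $\alpha$. If $p=3$ and $3\mid n$, assume $9\mid\alpha$. Put $\mu=\nu(\lambda)$ if $p\nmid n$, and $\mu=\nu(n)$ if $p\mid n$. Then $C_p(X)$ is the Legendre symbol modulo $p$ of the appropriate entry below.
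\[
\begin{array}{c|cccc}
(\nu(\alpha),\mu)\bmod2&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
p\nmid n&1&\bar\alpha&\tau n\bar\lambda&-\tau n\bar\alpha\bar\lambda\\
p\mid n&1&-\bar\alpha&2\tau\bar n&2\tau\bar\alpha\bar n
\end{array}
\]
If that entry is a nonresidue, there is no covering of type $[n^t]$.
\end{corollary}

\begin{proof}
The matrices $B$ and $X$ agree on $\one^\perp$ and have eigenvalues $\alpha$ and $k^2$ on $\one$. So $|X|=|B|k^2/\alpha\doteq\alpha^{t-1}$ is a square, and Theorem~\ref{main} applies.

Write $n=2m+1$. The recurrence and Pascal's rule give the classical expansion $(-1)^{m-1}g_m=\sum_{j\ge0}\binom{m+j}{2j+1}(-\alpha)^j$. Adding the expansions for $m$ and $m+1$ gives
\[
(-1)^mh_n=n+\sum_{j\ge1}\frac{n}{2j+1}\binom{m+j}{2j}(-\alpha)^j,
\]
a polynomial in $\alpha$ with integer coefficients. Every term with $j\ge1$ has valuation greater than $\nu(n)$. This is clear if $p\nmid n$. If $p\mid n$, it holds because $p^{j\nu(\alpha)}\ge5^j>2j+1$.

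So in a symbol at $p$ we may replace $h_n$ by $(-1)^mn$. We may also replace $d$ by $-\alpha$, because $\beta\equiv-4\pmod p$. As $(-1,-1)_p=1$, formula \eqref{formula} becomes
\begin{equation}\label{unif}
s(X)=\bigl(\alpha,(-1)^{(v-1)/2}\lambda\bigr)\bigl(-\alpha,(-1)^mn\bigr)=(\alpha,\tau\lambda)(-\alpha,n).
\end{equation}
If $p\nmid n$, this is $(\alpha,\tau\lambda n)$. If $p\mid n$, then $p\mid k$ by \eqref{count}, so $\lambda=k+2-\alpha\equiv2\pmod p$ and \eqref{unif} is $(\alpha,2\tau)(-\alpha,n)$. The two rows of the table now follow from \eqref{odd}.
\end{proof}

\begin{corollary}[{\cite[Theorem 6.5]{FHH}}]
Let $v$ be odd, and let $p\equiv3\pmod4$ be a prime dividing both $v$ and $\alpha$. There is no covering whose excess is a Hamilton cycle if either
\begin{enumerate}
\item[(i)] $\nu(\alpha)$ is odd, $(p,\nu(\alpha))\ne(3,1)$, and $\nu(\alpha)<2\nu(\lambda-2)$, where $\nu(0)=\infty$; or
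\item[(ii)] $\nu(\alpha)=2\nu(\lambda-2)$ and $\nu(v)$ is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $9\mid\alpha$ if $p=3$, so \eqref{unif} holds with $n=v$ and $t=1$. By \eqref{count} and \eqref{rule}, $(\alpha,\lambda v)=1$. Hence
\[
s(X)=(\alpha,\lambda)(-\alpha,v)=(-1,v)=(-1)^{\nu(v)}.
\]
This settles (ii). In case (i), $k=\alpha+(\lambda-2)$ gives $\nu(k^2)>\nu(\alpha)$. Since $\lambda\equiv2\pmod p$, it follows that $\nu(v)=\nu(k^2-\alpha)=\nu(\alpha)$, which is odd.
\end{proof}

\subsection{Cycles of lengths $2$ and $3$}

For the type $[2^{t_2},3^{t_3}]$ we have $e=t_2$, $v\equiv t_3\pmod2$ and $H=2^{t_2}(a-1)^{t_3}$.

\begin{corollary}[{\cite[Theorem 8.2]{FHH}}]
Let $p=5$ and $5\nmid\lambda$. There is no covering of type $[2^{t_2},3^{t_3}]$ if
\begin{enumerate}
\item[(i)] $\nu(a-1)$ and $t_3$ are odd; or
\item[(ii)] $\nu(a-2)$ and $t_2$ are odd, and $\lambda\equiv\pm1\pmod5$; or
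\item[(iii)] $\nu(a+2)$ and $t_2+t_3$ are odd, and $\lambda\equiv\pm1\pmod5$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $-1$ is a square modulo $5$, the right side of \eqref{formula} is
\[
(\alpha,\lambda)^{t_3}\,(d,2\lambda)^{t_2}\,(d,a-1)^{t_3}.
\]
By \eqref{odd}, the three symbols are $1,1,-1$ in case (i), $1,-1,1$ in case (ii), and $1,-1,-1$ in case (iii).
\end{proof}

\begin{corollary}[{\cite[Lemma 8.4]{FHH}}]
Let $\lambda=1$. There is no covering of type $[2^{t_2},3^{t_3}]$ if
\begin{enumerate}
\item[(i)] $k\equiv0\pmod4$ and $t_3\equiv1\pmod4$; or
\item[(ii)] $k\equiv1\pmod4$ and $t_3\equiv5\pmod8$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $p=2$. In both cases $2t_2+3t_3=v=k^2-k-1\equiv3\pmod4$, so $t_2$ is even. The right side of \eqref{formula} is therefore
\[
(k+1,-1)\,\bigl(d,(-1)^{t_2/2}(k-2)\bigr).
\]
We apply \eqref{two}. In case (i), $d\equiv5\pmod8$ and $\nu(k-2)=1$, so the two symbols are $1$ and $-1$. In case (ii), write $k=4j+1$. Then $2t_2=v-3t_3\equiv4j\pmod8$ and $d\doteq4j^2-1\equiv3\pmod4$, so the two symbols are $(-1)^j$ and $(-1)^{j+1}$.
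\end{proof}

\end{document}
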